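\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\U}{{\cal U}_h(sl(2))}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf A short derivation of the Clebsch-Gordan coefficients}\\[2mm]
{\Large\bf for the Jordanian quantum algebra $\U$}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
A short proof is given of Van der Jeugt's formula for the Clebsch-Gordan
coefficients ${\cal C}^{j_1,j_2,j}_{n_1,n_2,m}(h)$ of the Jordanian quantum
algebra $\U$. In the tensor product of two irreducible representations, the
eigenvectors of $\De(H)$ are obtained from the uncoupled vectors by applying
integer powers of two commuting operators. In this form the action of the
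generators is found in a few lines, without any summation. The explicit
coefficients then follow from Pascal's rule.
\end{abstract}

\section{Introduction}

The Jordanian quantum algebra $\U$ was defined by Ohn~\cite{Ohn}. Abdesselam
{\em et al}~\cite{Abdesselam} found elements $Z_\pm$ which, together with its
generator $H$, obey the relations of $sl(2)$. Hence $\U$ acts on the ordinary
spin $j$ representations, and the deformation shows itself in their tensor
products. Aizawa~\cite{Aizawa} diagonalised $\De(H)$ on such a product, with
eigenvectors whose components are single sums, and deduced the decomposition
rule. Van der Jeugt~\cite{VdJ} put these components in closed form and obtained
the general formula for the Clebsch-Gordan coefficients
\cite[Theorem~7]{VdJ}. The formula was studied further in~\cite{VdJ2}, and has
recently been used to construct deformed Dicke
states~\cite{Ballesteros,Mariscal}. Its proof in~\cite{VdJ} proceeds component
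by component. It requires a hypergeometric summation supplied by Gosper's
algorithm for $\De(H)$, a six-term relation between coefficients for
$\De(Z_+)$, and an induction over the coupled basis for $\De(Z_-)$.

Drinfeld twists offer a second approach. When a coproduct is conjugate to the
classical one, its Clebsch-Gordan matrix is the product of the twist and the
classical matrix; see~\cite{Kulish} and \cite[Lemma~III.1]{Aizawa2}. The usual
exponential Jordanian twist, however, refers to another set of $sl(2)$
generators, and gives other coefficients. To pass to $H$, $Z_\pm$ one needs an
additional similarity transformation, which in~\cite[\S 4]{ACCS} is determined
order by order in $h$. Related closed forms are known for the
Giaquinto-Zhang twist~\cite{GZ}, which deforms the Cartan generator
differently: rational functions like our $P$ and $Q$ below occur in its star
product~\cite{Meljanac}.

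The purpose of this paper is to prove Van der Jeugt's formula without working
with components until the last step. We keep the plan of~\cite{Aizawa,VdJ},
which is to find an auxiliary basis on which the generators act classically.
The point we add, and have not found in earlier work, is that this basis
factorises:
\[
w_{m_1,m_2}=P^{2m_1}Q^{2m_2}\;v^{j_1}_{m_1}\otimes v^{j_2}_{m_2},
\qquad
P=\frac{(1+e^{hX})\otimes 1}{\De(1+e^{hX})},\quad
Q=\frac{1\otimes(1+e^{-hX})}{\De(1+e^{-hX})}.
\]

Section~2 recalls the algebra and its representations. In Section~3 the action
of $\De(H)$ and $\De(Z_\pm)$ on the vectors $w_{m_1,m_2}$ is determined. In
Section~4 these vectors are expanded and the formula is obtained, and
Section~5 contains an example and some consequences. No result on tensor
products is taken from the papers above, and no twist is assumed. The expansion
needs one classical binomial identity (Lemma~\ref{lemmB}), which is derived
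from Pascal's rule in the Appendix.

\section{Definition and relation to $sl(2)$}

Let $h$ be a nonzero complex number (for $h=0$ everything below reduces to the
classical case), and write $T=e^{hX}$. The generators $X$, $Y$, $H$ of $\U$
satisfy
\begin{equation}
[H,X]=\frac{T-T^{-1}}{h},\qquad
[H,Y]=-Y\cosh hX-(\cosh hX)Y,\qquad [X,Y]=H,
\label{rel}
\end{equation}
and these relations are preserved by the comultiplication~\cite{Ohn}
\begin{equation}
\begin{aligned}
\De(X)&=X\otimes1+1\otimes X,\\
\De(Y)&=Y\otimes T+T^{-1}\otimes Y,\\
\De(H)&=H\otimes T+T^{-1}\otimes H.
\end{aligned}
\label{Del}
\end{equation}
In all our representations $X$ is nilpotent, so every power series in $X$
terminates. From (\ref{rel}) and (\ref{Del}),
\begin{equation}
[H,T]=T^2-1,\qquad \De(T)=T\otimes T.
\label{HT}
\end{equation}

It is shown in~\cite{Abdesselam} that the invertible change of generators
\begin{equation}
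Z_+=\frac2h\,\frac{T-1}{T+1},\qquad
Z_-=\Bigl(\cosh\frac{hX}2\Bigr)\,Y\,\Bigl(\cosh\frac{hX}2\Bigr)
\label{map}
\end{equation}
turns (\ref{rel}) into
\begin{equation}
[H,Z_\pm]=\pm2Z_\pm,\qquad [Z_+,Z_-]=H.
\label{sl2}
\end{equation}
This is how the representations $V^{(j)}$ of $\U$ are defined. For
$2j=0,1,2,\ldots$, the space $V^{(j)}$ has the standard basis $e^j_m$
($m=-j,-j+1,\ldots,j$), with
\begin{equation}
He^j_m=2m\,e^j_m,\qquad
Z_\pm e^j_m=\sqrt{(j\mp m)(j\pm m+1)}\;e^j_{m\pm1}.
\label{eaction}
\end{equation}
As in~\cite{VdJ}, we also use the rescaled vectors
\begin{equation}
v^j_m=\al_{j,m}\,e^j_m,\qquad \al_{j,m}=\sqrt{(j+m)!/(j-m)!}\,,
\label{ve}
\end{equation}
for which $Z_+v^j_m=v^j_{m+1}$. Here $v^j_m=0$ for $m>j$.

\section{Tensor product of two representations}

Fix $j_1$ and $j_2$, and let $W=V^{(j_1)}\otimes V^{(j_2)}$. The relations
(\ref{sl2}) are satisfied on $W$ by $\De(H)$, $\De(Z_\pm)$, and also by the
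undeformed operators $\de(H)$, $\de(Z_\pm)$, where
$\de(Z)=Z\otimes1+1\otimes Z$. We shall construct an explicit equivalence
between these two actions.

Put $T_1=T\otimes1$, $T_2=1\otimes T$, and
\begin{equation}
x=\frac h2\,Z_+\otimes1=\frac{T_1-1}{T_1+1},\qquad
y=1\otimes\frac h2\,Z_+=\frac{T_2-1}{T_2+1}.
\end{equation}
The operators $x$ and $y$ are nilpotent and commute. Polynomials in them form a
commutative algebra ${\cal A}$, which is also generated by $T_1$ and $T_2$. An
element of ${\cal A}$ with nonzero constant term is invertible, and $T_1$,
$T_2$ have constant term~1. Define
\begin{equation}
P=\frac{1+T_1}{1+T_1T_2},\qquad Q=\frac{T_1(1+T_2)}{1+T_1T_2}.
\label{PQ}
\end{equation}
Since all terms have the denominator $1+T_1T_2$, one reads off that
\begin{equation}
xP=Q-1,\qquad yQ=1-P,\qquad
Q-P=\frac{T_1T_2-1}{T_1T_2+1}=\frac h2\,\De(Z_+).
\label{lin}
\end{equation}
The auxiliary vectors, and a linear map $F$ on $W$, are now defined by
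\begin{equation}
w_{m_1,m_2}=F\bigl(v^{j_1}_{m_1}\otimes v^{j_2}_{m_2}\bigr)
=P^{2m_1}Q^{2m_2}\;v^{j_1}_{m_1}\otimes v^{j_2}_{m_2}.
\label{defw}
\end{equation}
The exponents are integers. Both $P$ and $Q$ have constant term 1, whereas $x$
and $y$ raise $m_1+m_2$. So $F$ is triangular with unit diagonal, and in
particular invertible.

\begin{prop}
$\De(H)\,w_{m_1,m_2}=2(m_1+m_2)\,w_{m_1,m_2}$; that is, $\De(H)F=F\de(H)$.
\label{propH}
\end{prop}

To see this, write $D\phi=[\De(H),\phi]$. By (\ref{Del}) and (\ref{HT}),
\[
DT_1=T_2(T_1^2-1),\qquad DT_2=T_1^{-1}(T_2^2-1),\qquad
D(T_1T_2)=(T_1T_2)^2-1 .
\]
Thus $D$ is a derivation of ${\cal A}$, and the logarithmic derivatives of
(\ref{PQ}) are
\begin{align*}
P^{-1}DP&=T_2(T_1-1)-(T_1T_2-1)=1-T_2,\\
Q^{-1}DQ&=T_2(T_1-T_1^{-1})+T_1^{-1}(T_2-1)-(T_1T_2-1)=1-T_1^{-1}.
\end{align*}
On the vector $v^{j_1}_{m_1}\otimes v^{j_2}_{m_2}$, the operator $\De(H)$ acts
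as $2m_1T_2+2m_2T_1^{-1}$. Moving it past $P^{2m_1}Q^{2m_2}$ in (\ref{defw})
therefore gives
\[
\De(H)\,w_{m_1,m_2}=
\bigl(2m_1(1-T_2)+2m_2(1-T_1^{-1})+2m_1T_2+2m_2T_1^{-1}\bigr)\,w_{m_1,m_2},
\]
and the bracket equals $2(m_1+m_2)$.

\begin{prop}
$\De(Z_+)\,w_{m_1,m_2}=w_{m_1+1,m_2}+w_{m_1,m_2+1}$, where a vector with
$m_i>j_i$ is zero; that is, $\De(Z_+)F=F\de(Z_+)$.
\label{propZp}
\end{prop}

Indeed, (\ref{lin}) gives
\[
\frac h2\,\De(Z_+)=Q-P=(Q-1)P+(1-P)Q=xP^2+yQ^2.
\]
Apply this to (\ref{defw}). The term $xP^2$ produces
$\frac h2w_{m_1+1,m_2}$, and the term $yQ^2$ produces $\frac h2w_{m_1,m_2+1}$.

\begin{prop}
$\De(Z_-)F=F\de(Z_-)$.
\label{propZm}
\end{prop}

Here we use the standard argument that two members of an $sl(2)$ triple
determine the third~\cite{Kostant}. Let $N=F^{-1}\De(Z_-)F-\de(Z_-)$. By
Propositions~\ref{propH} and~\ref{propZp}, and the relations (\ref{sl2}) for
both actions,
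\[
[\de(Z_+),N]=\de(H)-\de(H)=0,\qquad [\de(H),N]=-2N.
\]
Under commutation with $\de(H)$ and $\de(Z_\pm)$, the space ${\rm End}(W)$ is a
finite dimensional representation of $sl(2)$. In such a representation a
highest weight vector cannot have weight $-2$. Hence $N=0$.

\section{Clebsch-Gordan coefficients for $\U$}

It remains to write out the matrix of $F$. For any integer $n$ and $l\geq0$,
let $\binom nl=n(n-1)\cdots(n-l+1)/l!$.

\begin{lemm}
For all integers $r$ and $s$,
\[
P^rQ^s=(1+xy)\sum_{k,l\geq0}\binom{r+k}{l}\binom{s+l}{k}\,x^k(-y)^l .
\]
\label{lemmB}
\end{lemm}

The proof is in the Appendix. With $(a)_n=a(a+1)\cdots(a+n-1)$, the
coefficients of~\cite{VdJ} are
\begin{equation}
b^{m_1,m_2}_{k,l}=\frac{(-2m_1-k)_l(-2m_2-l)_k}{k!\,l!}
=(-1)^{k+l}\binom{2m_1+k}{l}\binom{2m_2+l}{k}
\label{defb}
\end{equation}
for $k,l\geq0$, with $b^{m_1,m_2}_{k,l}=0$ if $k<0$ or $l<0$, and
\begin{equation}
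A^{m_1,m_2}_{k,l}=(-1)^k\Bigl(\frac h2\Bigr)^{k+l}
\bigl(b^{m_1,m_2}_{k,l}-b^{m_1,m_2}_{k-1,l-1}\bigr)\,
\frac{\al_{j_1,m_1+k}\,\al_{j_2,m_2+l}}{\al_{j_1,m_1}\,\al_{j_2,m_2}} .
\label{defA}
\end{equation}
In this notation Lemma~\ref{lemmB} reads
\[
P^{2m_1}Q^{2m_2}=\sum_{k,l\geq0}(-1)^k
\bigl(b^{m_1,m_2}_{k,l}-b^{m_1,m_2}_{k-1,l-1}\bigr)\,x^ky^l .
\]
The monomial $x^ky^l$ sends $v^{j_1}_{m_1}\otimes v^{j_2}_{m_2}$ to
$(h/2)^{k+l}\,v^{j_1}_{m_1+k}\otimes v^{j_2}_{m_2+l}$. Returning to the
$e$-basis by (\ref{ve}), we find
\begin{equation}
F\bigl(e^{j_1}_{m_1}\otimes e^{j_2}_{m_2}\bigr)
=\sum_{n_1,n_2}A^{m_1,m_2}_{n_1-m_1,n_2-m_2}\;
e^{j_1}_{n_1}\otimes e^{j_2}_{n_2},
\label{Fmat}
\end{equation}
where $n_i$ runs over $-j_i,\ldots,j_i$.

Let $C^{j_1,j_2,j}_{m_1,m_2,m}$ denote the $su(2)$ Clebsch-Gordan
coefficients~\cite{Edmonds}. By their definition, the vectors
\[
u^j_m=\sum_{m_1+m_2=m}C^{j_1,j_2,j}_{m_1,m_2,m}\;
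e^{j_1}_{m_1}\otimes e^{j_2}_{m_2}
\qquad(j=|j_1-j_2|,\ldots,j_1+j_2;\ \ m=-j,\ldots,j)
\]
form a basis of $W$ on which $\de(H)$ and $\de(Z_\pm)$ act as in
(\ref{eaction}). By Propositions~\ref{propH}--\ref{propZm}, the vectors
$e^{(j_1j_2)j}_m=Fu^j_m$ form a basis on which $\De(H)$ and $\De(Z_\pm)$ act in
that way. Their components are given by (\ref{Fmat}). Finally, $\De(X)$ and
$\De(Y)$ are recovered from $\De(Z_\pm)$ by inverting (\ref{map}), just as $X$
and $Y$ are recovered from $Z_\pm$ on $V^{(j)}$. We have proved

\begin{theo}[Van der Jeugt]
Let
\begin{equation}
{\cal C}^{j_1,j_2,j}_{n_1,n_2,m}(h)=\sum_{m_1+m_2=m}
C^{j_1,j_2,j}_{m_1,m_2,m}\,A^{m_1,m_2}_{n_1-m_1,n_2-m_2},
\label{cgc}
\end{equation}
with $A$ given by (\ref{defb}) and (\ref{defA}). Then the vectors
\[
e^{(j_1j_2)j}_m=\sum_{n_1,n_2}{\cal C}^{j_1,j_2,j}_{n_1,n_2,m}(h)\;
e^{j_1}_{n_1}\otimes e^{j_2}_{n_2}
\]
form a basis of $V^{(j_1)}\otimes V^{(j_2)}$, and
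\begin{align*}
\De(H)\,e^{(j_1j_2)j}_m&=2m\;e^{(j_1j_2)j}_m,\\
\De(Z_\pm)\,e^{(j_1j_2)j}_m&=\sqrt{(j\mp m)(j\pm m+1)}\;e^{(j_1j_2)j}_{m\pm1}.
\end{align*}
So (\ref{cgc}) gives the Clebsch-Gordan coefficients of the decomposition
\[
V^{(j_1)}\otimes V^{(j_2)}=\bigoplus_{j=|j_1-j_2|}^{j_1+j_2}V^{(j)}
\]
of representations of $\U$.
\label{theoCGC}
\end{theo}

\section{Examples and conclusion}

Solving the first two relations of (\ref{lin}) for $P$ and $Q$ gives a
generating function that is convenient in practice:
\begin{equation}
P^{2m_1}Q^{2m_2}=\frac{(1-y)^{2m_1}(1+x)^{2m_2}}{(1+xy)^{2m_1+2m_2}} .
\label{gen}
\end{equation}
As an illustration we compute ${\cal C}^{2,2,3}_{2,0,-1}(h)$. The pairs
$(m_1,m_2)$ that can contribute to (\ref{cgc}) are $(-1,0)$, $(0,-1)$ and
$(1,-2)$. For these we need the coefficients in (\ref{gen}) of $x^3$, $x^2y$
and $xy^2$ respectively, which are $0$, $-4$ and $-8$. The quotients of
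$\al$-factors for the last two pairs are $12$ and $4\sqrt6$, and the classical
coefficients are $\sqrt{1/5}$ and $\sqrt{3/10}$. Hence
\[
{\cal C}^{2,2,3}_{2,0,-1}(h)=\frac{h^3}{8}
\Bigl(-48\sqrt{1/5}-32\sqrt6\,\sqrt{3/10}\Bigr)=-\frac{18h^3}{\sqrt5},
\]
in agreement with~\cite[\S 6]{VdJ}.

Every term of (\ref{cgc}) contains a factor $A^{m_1,m_2}_{k,l}$ with
$k+l=n_1+n_2-m$. This factor is a multiple of $h^{k+l}$, vanishes if $k$ or $l$
is negative, and equals 1 if $k=l=0$. So we also recover
\cite[Proposition~8]{VdJ}:

\begin{prop}
The coefficient ${\cal C}^{j_1,j_2,j}_{n_1,n_2,m}(h)$ vanishes for
$n_1+n_2<m$, equals $C^{j_1,j_2,j}_{n_1,n_2,m}$ for $n_1+n_2=m$, and is a
constant multiple of $h^{n_1+n_2-m}$ for $n_1+n_2>m$.
\end{prop}

The whole dependence of the coefficients on $h$ is thus carried by the two
operators $P$ and $Q$. The linear relations (\ref{lin}) between them account
both for the action of $\De(Z_+)$ and, as the Appendix shows, for the closed
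form of the coefficients.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Lemma~\ref{lemmB} is a known identity: it is a generating function form of the
Pfaff-Saalsch\"utz summation (compare~\cite{Gessel}). We prove it directly. Let
\[
B(r,s)=\sum_{k,l\geq0}\binom{r+k}{l}\binom{s+l}{k}\,x^k(-y)^l ,
\]
a finite sum in ${\cal A}$. Apply Pascal's rule
$\binom{n+1}{l}=\binom nl+\binom n{l-1}$, with $\binom n{-1}=0$, to the first
binomial coefficient in $B(r+1,s)$ and to the second one in $B(r,s+1)$. After a
shift of $l$, respectively $k$, this gives
\begin{equation}
B(r+1,s)+y\,B(r,s+1)=B(r,s),\qquad
B(r,s+1)-x\,B(r+1,s)=B(r,s).
\label{pascal}
\end{equation}
This is a linear system for $B(r+1,s)$ and $B(r,s+1)$, whose determinant $1+xy$
is invertible. By (\ref{lin}) we have $P+yQ=1$ and $Q-xP=1$, so its unique
solution is
\[
B(r+1,s)=P\,B(r,s),\qquad B(r,s+1)=Q\,B(r,s).
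\]
As $P$ and $Q$ are invertible, $B(r,s)=P^rQ^sB(0,0)$ for all integers $r$ and
$s$. In $B(0,0)$ only the terms with $k=l$ survive, so
$B(0,0)=\sum_k(-xy)^k=(1+xy)^{-1}$. This proves the lemma.

\end{document}
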